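\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,array}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremn}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{remark}
\newtheorem{claim}{Claim}

\newcommand\Mo[1]{\overline{M}_{0,#1}}
\newcommand\Mb[1]{\overline{M}_{#1}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}
\title{Sum-free partitions and the nef cone of $\Mb{g,n}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

The moduli space $\Mb{g,n}$ of stable pointed curves is stratified by topological type, and the closures of the one-dimensional strata are called F-curves. A divisor is F-nef if it has nonnegative degree on all of them. The F-conjecture, which goes back to Fulton and Faber and was stated in general by Gibney, Keel and Morrison, \cite{GKM}, predicts that F-nef divisors are nef. Whenever it holds, the ample cone of $\Mb{g,n}$ is cut out by an explicit finite list of inequalities.

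Alexeev has recently shown that the conjecture fails in general, \cite{Al1}, \cite{Al2}. The problem is now to decide for which $(g,n)$ it is true. In genus zero it holds for $n\leq 7$ by Keel--M\textsuperscript{c}Kernan, \cite{KM}, and for $n=8$ by Fedorchuk--Mellit, \cite{FM}. By \cite{GKM} this gives all pairs with $g+n\leq 8$. For $\Mb{g}$ it was proved for $g\leq 24$ by Gibney, \cite{Gi}, and for $g\leq 44$ in \cite{FM}. According to the summary in \cite[\S 1.1]{Al1}, the best further results are those of Fedorchuk, \cite{Fe}: the conjecture holds for $\Mb{g}$ with $g\leq 80$, for $\Mb{g,1}$ with $g\leq 53$, and for $\Mb{g,2}$ with $g\leq 36$. In this paper we enlarge the range for every $n\leq 7$.

\begin{theoremn}\label{thm:A}
Assume that the characteristic is not $2$. The F-conjecture holds for $\Mb{g}$ if $g\leq 80$, or if $g$ is even and $g\leq 92$. It holds for $\Mb{g,n}$ in the following cases:
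\[
\begin{array}{c|ccccccc}
n&1&2&3&4&5&6&7\\ \hline
g\leq &63&48&35&23&13&6&2
\end{array}
\]
\end{theoremn}

This settles ninety-two pairs $(g,n)$ not covered by the results above. With three marked points, for instance, the bound on the genus goes from $5$ to $35$.

By \cite{GKM} the question concerns $S_g$-invariant divisors on $\Mo{g+n}$. A partition of the $g+n$ markings into $k$ parts gives a map $\Mo{k}\to\Mo{g+n}$, which attaches a fixed rational tail for each part. Consider the parts consisting only of markings permuted by $S_g$. We call the partition \emph{reduced} if their cardinalities are pairwise distinct and none is the sum of two others. Theorem~\ref{thm:A} comes from the following criterion, which is valid for all $g$ and $n$ and in any characteristic.

\begin{theoremn}\label{thm:B}
An $S_g$-invariant F-nef divisor on $\Mo{g+n}$ is nef if and only if its pullback to $\Mo{k}$ is nef for every reduced partition with $k\geq 9$ parts.
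\end{theoremn}

The closest earlier result is the ``ascent of effectivity'' of Fedorchuk and Mellit, \cite[\S 5]{FM}, which removes the partitions with two equal parts. We follow their inductive scheme, and the new point is that a relation $x+y=z$ among three parts is as good as an equality. The triple $(x,y,z)$ is the midpoint of $(2x,2y,0)$ and $(0,0,2z)$, and each of these has an empty part. We show that the corresponding divisor on $\Mo{k}$ is the average of two divisors pulled back by forgetful maps, plus an effective sum of boundary divisors. The induction stops at eight points, where we quote the computer-assisted theorem of \cite{FM}. Everything else is done by hand. We know \cite{Fe} only through the summary in \cite{Al1}, so we cannot compare methods, and we do not use its results.

We do not determine the first genus in which the conjecture fails. In particular the odd genera $81\leq g\leq 91$ are not decided here, because $1+3+\cdots+17=81$ is a reduced partition with nine parts. We do show that the last two entries of the table cannot be improved without a new case in genus zero: the conjecture for $\Mb{3,7}$, and likewise for $\Mb{7,6}$, is equivalent to the conjecture for $\Mo{9}$.

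\section{Preliminaries}\label{sec:prel}

The ground field is algebraically closed and divisor classes have rational coefficients. An \emph{effective boundary} is a nonnegative combination of classes of boundary divisors.

Let $P$ be a finite set with $|P|\geq 3$. A \emph{split} of $P$ is an unordered pair $\{S,P\setminus S\}$ of nonempty sets. If both have at least two elements, $\delta_S=\delta_{P\setminus S}$ is the corresponding boundary divisor of $\Mo{P}$. For the other splits we set $\delta_{\{i\}}=\delta_{P\setminus\{i\}}=-\psi_i$. A function $h:2^P\to\Q$ is \emph{admissible} if $h(\emptyset)=0$ and $h(S)=h(P\setminus S)$ for all $S$. As in \cite[\S 2]{FM} we put
\[
D(h)=-\sum h(S)\,\delta_S,
\]
where every split is counted once. Each divisor class is of this form, \cite{Ke}.

We recall some standard formulae, see \cite[\S 3]{AC} and \cite[\S 2]{FM}. The F-curve given by a partition $P=S_1\sqcup S_2\sqcup S_3\sqcup S_4$ meets $D(h)$ with degree
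\begin{equation}\label{eq:deg}
\sum_{i=1}^4h(S_i)-h(S_1\cup S_2)-h(S_1\cup S_3)-h(S_2\cup S_3).
\end{equation}
If $\alpha:\Mo{k}\to\Mo{P}$ is the attaching map of a partition $P=P_1\sqcup\cdots\sqcup P_k$, then
\begin{equation}\label{eq:att}
\alpha^*D(h)=D\Bigl(S\mapsto h\bigl(\textstyle\bigcup_{i\in S}P_i\bigr)\Bigr).
\end{equation}
If $Q\subset P$, $|Q|\geq 3$, and $\pi:\Mo{P}\to\Mo{Q}$ is the forgetful map, then
\begin{equation}\label{eq:forg}
\pi^*D(h)=D\bigl(S\mapsto h(S\cap Q)\bigr).
\end{equation}
In particular $\pi^*$ takes effective boundaries to effective boundaries. Since $\Mo{3}$ is a point, \eqref{eq:forg} also gives the following.

\begin{lemma}\label{lem:three}
Let $Q\subset P$ have three elements. If an admissible function $h(S)$ depends only on $S\cap Q$, then $D(h)=0$.
\end{lemma}

We use two theorems from the literature. The first is \cite[Theorems 0.3 and 0.7]{GKM}.

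\begin{theorem}\label{thm:bridge}
Assume that the characteristic is not $2$. The F-conjecture holds for $\Mb{g,n}$ if and only if every $S_g$-invariant F-nef divisor on $\Mo{g+n}$ is nef, a condition which is empty for $g+n\leq 3$.
\end{theorem}

The second is due to Farkas--Gibney, \cite{FG}, for $k\leq 6$, to Larsen, \cite{La}, for $k=7$, and to Fedorchuk--Mellit, \cite[Theorem 1.3]{FM}, for $k=8$. Its first assertion is false for $k=12$ by Pixton's example, \cite{Pi}.

\begin{theorem}\label{thm:eight}
If $k\leq 8$, every F-nef divisor on $\Mo{k}$ is an effective boundary and is nef.
\end{theorem}

From now on $P=G\sqcup M$, with $|G|=g$ and $|M|=n$, and $S_g$ permutes $G$. The \emph{weight} of $S\subset P$ is the vector formed by $|S\cap G|$ and the indicator function of $S\cap M$. Weights fill the box
\[
B=\{0,\ldots,g\}\times\{0,1\}^n\subset\Z^{1+n},
\]
and the weight of $P$ is $\sigma=(g,1,\ldots,1)$. We identify an integer $u$ with $(u,0,\ldots,0)$, and call the weights of this form \emph{free}.

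Let $D$ be an $S_g$-invariant divisor class on $\Mo{P}$. By averaging we may write $D=D(h)$ with $h$ invariant. Then $h(S)$ is a function of the weight of $S$. We denote this function by $f:B\to\Q$. It satisfies $f(0)=0$ and $f(x)=f(\sigma-x)$. By \eqref{eq:deg}, $D$ is F-nef if and only if
\begin{equation}\label{eq:F}
f(x)+f(y)+f(z)+f(w)\geq f(x+y)+f(x+z)+f(y+z)
\end{equation}
for all $x,y,z,w\in B$ with sum $\sigma$. Here zero weights may be allowed, since for them \eqref{eq:F} is an equality.

\begin{definition}
A \emph{weight vector} of length $k\geq 3$ is a tuple $a=(a_1,\ldots,a_k)\in B^k$ with sum $\sigma$. We write $a(S)=\sum_{i\in S}a_i$ and define a divisor class on $\Mo{k}$ by
\[
L_a=D\bigl(S\mapsto f(a(S))\bigr).
\]
We say that $a$ is \emph{reduced} if no entry is zero, the free entries are pairwise distinct, and no free entry is the sum of two other free entries.
\end{definition}

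\begin{remark}\label{rem:La}
The classes $L_a$ have the following properties.
\begin{enumerate}
\item[(i)] If no entry of $a$ is zero, the $a_i$ are the weights of the parts of a partition of $P$. By \eqref{eq:att}, $L_a$ is the pullback of $D$ by the attaching map. The partition into singletons gives $D$ itself.
\item[(ii)] If $k\geq 4$ and $a_i=0$, let $a'$ be obtained by deleting this entry. By \eqref{eq:forg}, $L_a$ is the pullback of $L_{a'}$ by the map forgetting $i$.
\item[(iii)] A boundary divisor $\delta_S\subset\Mo{k}$ is a product $\Mo{|S|+1}\times\Mo{k-|S|+1}$. The restriction of $L_a$ to it is $\mathrm{pr}_1^*L_{a'}+\mathrm{pr}_2^*L_{a''}$, where $a'$ and $a''$ are obtained by replacing the entries outside $S$, respectively inside $S$, by their sum. Indeed the Picard group of this product is the sum of those of the factors, and \eqref{eq:att} applies to each factor.
\item[(iv)] If $D$ is F-nef then so is $L_a$, by \eqref{eq:deg} and \eqref{eq:F}.
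\end{enumerate}
\end{remark}

\section{Relations among three weights}\label{sec:ascent}

In this section $D$ is an $S_g$-invariant F-nef divisor on $\Mo{g+n}$. We first locate the minimum of a second difference of $f$.

\begin{lemma}\label{lem:second}
Let $u\geq 0$ be an integer and let $x\in B$ be such that $x+u$ and $x-u$ lie in $B$. Then $2u\in B$ and
\[
f(x+u)+f(x-u)-2f(x)\geq f(2u)-2f(u).
\]
Equality holds if $u=0$ or $x=u$.
\end{lemma}

\begin{proof}
The first coordinates of $x+u$ and $x-u$ lie in $[0,g]$, so $2u\leq g$. The weights $x-u$, $u$, $u$, $\sigma-x-u$ lie in $B$ and have sum $\sigma$. For them \eqref{eq:F} reads
\[
f(x-u)+2f(u)+f(x+u)\geq 2f(x)+f(2u).
\]
The last assertion follows from $f(0)=0$.
\end{proof}

The next statement is the main step. For $n=0$ and $v=(a_1,-a_1,0,\ldots,0)$ it is a reformulation of the ascent lemma of \cite[\S 5]{FM}.

\begin{proposition}\label{pro:ascent}
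Let $a$ be a weight vector of length $k$. Let $v=(v_1,\ldots,v_k)$ be a tuple of integers with sum zero and at most three nonzero entries. Assume that, whenever $v_i\neq 0$, the weight $a_i$ is free and $v_i=\pm a_i$. Then $a+v$ and $a-v$ are weight vectors, and
\[
2L_a-L_{a+v}-L_{a-v}
\]
is an effective boundary on $\Mo{k}$.
\end{proposition}

\begin{proof}
Each entry $a_i\pm v_i$ is one of $0$, $a_i$, $2a_i$. Hence the entries of $a+v$, and those of $a-v$, have nonnegative coordinates and sum $\sigma$. So they lie in $B$, and so do all their partial sums. By definition
\[
2L_a-L_{a+v}-L_{a-v}=\sum e(S)\,\delta_S,
\]
where the sum runs over all splits of $\{1,\ldots,k\}$ and
\[
e(S)=f\bigl(a(S)+v(S)\bigr)+f\bigl(a(S)-v(S)\bigr)-2f\bigl(a(S)\bigr).
\]
Put
\[
q(S)=f\bigl(2|v(S)|\bigr)-2f\bigl(|v(S)|\bigr).
\]
By Lemma~\ref{lem:second}, with $x=a(S)$ and $u=|v(S)|$, this is well defined and $e(S)\geq q(S)$. If $S=\{i\}$ then either $u=0$ or $x=u$, hence $e(\{i\})=q(\{i\})$.

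Since $v$ has sum zero, $q$ is admissible. It depends only on the intersection of $S$ with a set of three indices containing the support of $v$. Lemma~\ref{lem:three} gives $\sum q(S)\delta_S=0$, and therefore
\[
2L_a-L_{a+v}-L_{a-v}=\sum\bigl(e(S)-q(S)\bigr)\delta_S.
\]
On the right the classes $\psi_i$ have coefficient zero, and the boundary divisors have nonnegative coefficients.
\end{proof}

\begin{corollary}\label{cor:dec}
Let $a$ be a weight vector of length $k$. Then $L_a$ is the sum of an effective boundary and of a nonnegative combination of classes $\pi^*L_b$, where $b$ is a reduced weight vector of length $l\leq k$ and $\pi:\Mo{k}\to\Mo{l}$ is a forgetful map or the identity.
\end{corollary}

\begin{proof}
We use induction on $k$. If $k=3$ then $L_a=0$, so let $k\geq 4$. If $a$ has a zero entry, the assertion follows from Remark~\ref{rem:La}(ii) and the induction hypothesis. If $a$ is reduced there is nothing to prove.

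In the remaining case, after renumbering, there is a relation $a_1=a_2$ or $a_1+a_2=a_3$ among nonzero free entries. Accordingly take
\[
v=(a_1,-a_2,0,\ldots,0)\qquad\text{or}\qquad v=(a_1,a_2,-a_3,0,\ldots,0).
\]
Both $a+v$ and $a-v$ have length $k$ and a zero entry, so the assertion is already proved for them. By Proposition~\ref{pro:ascent}, $L_a$ is the sum of $\frac12(L_{a+v}+L_{a-v})$ and an effective boundary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Pullbacks of nef divisors are nef, so the condition is necessary. Conversely, assume that $L_b$ is nef for every reduced $b$ of length at least $9$. By Remark~\ref{rem:La}(iv) and Theorem~\ref{thm:eight}, $L_b$ is then nef for every reduced $b$.

We show by induction on the length $k$ that every $L_a$ is nef, the case $k=3$ being trivial. Let $C\subset\Mo{k}$ be an irreducible curve. If $C$ lies in a boundary divisor, then $L_a\cdot C\geq 0$ by Remark~\ref{rem:La}(iii) and the induction hypothesis. Otherwise $C$ has nonnegative intersection with every boundary divisor, and $L_a\cdot C\geq 0$ by Corollary~\ref{cor:dec}. Since $D$ is one of the $L_a$, it is nef.
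\end{proof}

\begin{remark}
For a relation among four weights, such as $a_1+a_2=a_3+a_4$, the class $\sum q(S)\delta_S$ in the proof of Proposition~\ref{pro:ascent} is pulled back from $\Mo{4}$ instead of $\Mo{3}$. The argument gives no control on its sign, and this is why we stop at three terms.
\end{remark}

\section{Sum-free sets with small sum}\label{sec:sumfree}

A finite set $A=\{x_1<\cdots<x_r\}$ of positive integers will be called \emph{sum-free} if no element of $A$ is the sum of two \emph{distinct} elements of $A$. Such sets are often called weakly sum-free. The free entries of a reduced weight vector form a sum-free set, so we need lower bounds for $\Sigma(A)=x_1+\cdots+x_r$. We use the definition in the form
\begin{equation}\label{eq:star}
\text{if $d\in A$ and $x>d$, then $x$ and $x+d$ are not both in $A$.}
\end{equation}
Inequalities involving $x_j$ are understood to apply only when $j\leq r$.

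\begin{lemma}\label{lem:window}
Let $A$ be sum-free.
\begin{enumerate}
\item[(i)] Let $d\leq e$ be elements of $A$ and $p=\lfloor (d+e)/2\rfloor$. If $x_j>e$, then $x_{j+p}\geq x_j+d+e$.
\item[(ii)] If $2,4\in A$ and $x_j>4$, then $x_{j+2}\geq x_j+6$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), let $W$ be the set of $d+e$ consecutive integers starting at $x_j$. The cyclic shift of $W$ by $d$ sends each $x$ to $x+d$ or to $x-e$. All elements of $W$ exceed $e$, so by \eqref{eq:star} the shift maps $A\cap W$ into $W\setminus A$. Thus $|A\cap W|\leq p$, and $x_{j+p}\notin W$.

For (ii), the six consecutive integers starting at $x_j$ form two triples of the shape $\{x,x+2,x+4\}$. By \eqref{eq:star} each contains at most one element of $A$.
\end{proof}

\begin{proposition}\label{pro:sums}
Let $A$ be a sum-free set with $r$ elements.
\begin{enumerate}
\item[(i)] If $r\leq 9$, then $\Sigma(A)\geq s_r$, where
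\[
(s_1,\ldots,s_9)=(1,\,3,\,7,\,14,\,24,\,36,\,49,\,64,\,81).
\]
\item[(ii)] If $r\geq 9$ and $\Sigma(A)$ is even, then $\Sigma(A)\geq 94$.
\end{enumerate}
\end{proposition}

\begin{proof}
We distinguish cases according to the smallest elements of $A$. Each row of the table gives lower bounds for $x_1,\ldots,x_9$, and their total. The bounds are obtained by discarding the sums of two distinct elements prescribed in that row, and then applying Lemma~\ref{lem:window}. The third column lists the pairs $(d,e)$ used in part (i) of the Lemma, or indicates that part (ii) is used.
{\small
\[
\begin{array}{r|l|c|l|r}
&\text{case}&\text{rule}&\text{lower bounds}&\text{total}\\ \hline
1&x_1=1,\ x_2\geq 3&(1,1)&1,3,5,7,9,11,13,15,17&81\\
2&x_1=1,\ x_2=2&(1,2)&1,2,4,7,10,13,16,19,22&94\\
3&x_1=2,\ x_2=3,\ x_3=4&\text{(ii)}&2,3,4,8,9,14,15,20,21&96\\
4&x_1=2,\ x_2=3,\ x_3>4&(2,3)&2,3,6,7,11,12,16,17,21&95\\
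5&x_1=2,\ x_2=4&\text{(ii)}&2,4,5,7,11,13,17,19,23&101\\
6&x_1=2,\ x_2\geq 5&(2,2)&2,5,6,9,10,13,14,17,18&94\\
7&x_1=3,\ x_2=4,\ x_4=6&(3,4)&3,4,5,6,12,13,14,19,20&96\\
8&x_1=3,\ x_2=4,\ x_4>6&(3,4)&3,4,5,8,10,12,15,17,19&93\\
9&x_1=3,\ x_2\geq 5&(3,3)&3,5,6,7,11,12,13,17,18&92\\
10&x_1=4,\ x_2=5,\ x_5=8&&4,5,6,7,8,16,17,18,19&100\\
11&x_1=4,\ x_2=5,\ x_5>8&(4,4),(4,5)&4,5,6,7,10,13,15,16,19&95\\
12&x_1=4,\ x_2\geq 6&(4,4)&4,6,7,8,9,14,15,16,17&96\\
13&x_1=5&(5,5)&5,6,7,8,9,10,16,17,18&96\\
14&x_1=6&(6,6)&6,7,8,9,10,11,12,19,20&102\\
15&x_1\geq 7&&7,8,9,10,11,12,13,14,15&99
\end{array}
\]
}
The only entry that needs a further word is $x_5\geq 10$ in row 8. There $7\notin A$, and by \eqref{eq:star} the set $A$ contains at most one element of each of $\{5,8\}$ and $\{6,9\}$.

In every row the first $r$ bounds add up to at least $s_r$. This proves (i).

We turn to (ii). The table gives $x_9\geq 15$, so if $r\geq 10$ then $\Sigma(A)\geq 81+16$. Let $r=9$. In row 9 the bounds cannot all be attained, since $5+6=11$. Hence $\Sigma(A)\geq 93$ in rows 2--15, and an even sum is at least $94$. A sum of nine odd numbers is odd, so it remains to prove the following.

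\begin{claim}
In row 1, if $r=9$ and $A$ contains an even number, then $\Sigma(A)\geq 94$.
\end{claim}

In this row $x_{j+1}\geq x_j+2$ for all $j$. Let $x_t$ be the smallest even element, so that $2\leq t\leq 9$. Then
\begin{equation}\label{eq:excess}
\Sigma(A)\geq 81+(10-t)(x_t-2t+1).
\end{equation}
The $t-1$ differences $x_t-x_j$, with $j<t$, are odd. Such a difference can lie in $A$ only if it equals $x_j$, and this happens for at most one $j$. Together with $x_1,\ldots,x_{t-1}$ they give at least $2t-3$ distinct odd positive integers below $x_t$. Therefore $x_t\geq 4t-6$. For $4\leq t\leq 9$, inequality \eqref{eq:excess} yields
\[
\Sigma(A)\geq 81+(10-t)(2t-5)\geq 94.
\]

Let $t\leq 3$. If $x_t\geq 2t+2$, then \eqref{eq:excess} gives $\Sigma(A)\geq 102$. Otherwise $x_t=2t$, and $A$ begins with $1,4$ or with $1,3,6$. In the first case Lemma~\ref{lem:window}, with $(d,e)=(1,4)$, gives the lower bounds
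\[
1,4,6,8,11,13,16,18,21,
\]
with total $98$. In the second case $x_4\geq 8$ and $x_7-x_4\geq 6$. The value $6$ is excluded by \eqref{eq:star}, because $6\in A$. The value $7$ would force one of the three intermediate gaps to be $3$, which is excluded because $3\in A$. Hence $x_7\geq 16$, and we get the lower bounds
\[
1,3,6,8,10,12,16,18,20,
\]
with total $94$. This proves the Claim and the Proposition.
\end{proof}

The sequences in rows 1 and 2 are themselves sum-free, so all the bounds of Proposition~\ref{pro:sums} are attained.

\section{The nef cone of $\Mb{g,n}$}

We now combine the two previous sections. The statement in genus zero holds in any characteristic.

\begin{theorem}\label{thm:main}
Assume that $g+n\geq 3$ and that one of the following holds:
\begin{enumerate}
\item[(a)] $0\leq n\leq 7$ and $g<s_{9-n}$;
\item[(b)] $n=0$, $g$ is even, and $g\leq 92$.
\end{enumerate}
Then every $S_g$-invariant F-nef divisor on $\Mo{g+n}$ is nef and is an effective boundary.
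\end{theorem}

\begin{proof}
Suppose that there is a reduced weight vector of length $k\geq 9$. At most $n$ of its entries are not free. So the free entries form a sum-free set $A$ with $|A|\geq 9-n$ and $\Sigma(A)\leq g$. In case (a) this contradicts Proposition~\ref{pro:sums}(i), applied to a subset of $A$ with $9-n$ elements. In case (b) all entries are free and $\Sigma(A)=g$, against Proposition~\ref{pro:sums}(ii).

Thus every reduced weight vector has length at most $8$. The divisor is nef by Theorem~\ref{thm:B}. It is an effective boundary by Corollary~\ref{cor:dec} and Theorem~\ref{thm:eight}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
For $n=0,1,\ldots,7$ the numbers $s_{9-n}-1$ are
\[
80,\ 63,\ 48,\ 35,\ 23,\ 13,\ 6,\ 2.
\]
The statement follows from Theorems \ref{thm:main} and \ref{thm:bridge}.
\end{proof}

Finally we examine the first cases left open for $n=6$ and $n=7$. The device of adding a large multiple of an F-nef divisor which vanishes on a stratum is taken from \cite[\S 4]{FM}.

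\begin{proposition}\label{pro:sharp}
Assume that the characteristic is not $2$. The F-conjectures for $\Mb{3,7}$, for $\Mb{7,6}$, and for $\Mo{9}$ are equivalent.
\end{proposition}

\begin{proof}
Let $r\in\{2,3\}$, $g=2^r-1$ and $n=9-r$. By Theorem~\ref{thm:bridge} we may replace the conjecture for $\Mb{g,n}$ by the statement that invariant F-nef divisors on $\Mo{g+n}$ are nef. Since $g<s_{r+1}$, reduced weight vectors have length at most $9$. By Theorem~\ref{thm:B} the statement follows from the conjecture for $\Mo{9}$.

Conversely, assume the statement and let $D(h)$ be F-nef on $\Mo{9}$. Let $a$ be the weight vector of length $9$ whose entries are $1,2,\ldots,2^{r-1}$ and the weights of the $n$ points of $M$. The map $S\mapsto a(S)$ is a bijection from the subsets of $\{1,\ldots,9\}$ onto $B$. Setting $f(a(S))=h(S)$ we obtain an invariant divisor $D$ on $\Mo{g+n}$ with $\alpha^*D=D(h)$, where $\alpha$ is the attaching map of $a$.

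For $Q\subset P$ and a positive integer $\ell$ dividing $|Q|$, define an admissible function by $h_{Q,\ell}(S)=0$ if $\ell$ divides $|S\cap Q|$, and $h_{Q,\ell}(S)=1$ otherwise. By \eqref{eq:deg}, the degree of $D(h_{Q,\ell})$ on an F-curve is zero if $h_{Q,\ell}$ vanishes on one of the four parts, and is positive otherwise. Hence
\[
N=D(h_{G,g})+\sum_{m\in M}D(h_{G\cup\{m\},\,2^{r-1}})
\]
is invariant and F-nef. After pulling back by $\alpha$, each of these functions depends on at most three of the nine indices. So $\alpha^*N=0$ by Lemma~\ref{lem:three}.

Let $F$ be an F-curve with $N\cdot F=0$, and let $w_1,\ldots,w_4$ be the numbers of points of $G$ in its parts. The first summand of $N$ forces one of them to vanish, say $w_4=0$. The fourth part then contains some $m\in M$, and the corresponding summand forces one of the other three, say $w_3$, to be $0$ or $2^{r-1}$. So $w_1+w_2$ is $2^r-1$ or $2^{r-1}-1$, and in both cases the binary expansions of the $w_i$ have no nonzero digit in common. Up to $S_g$, the parts of $F$ are therefore unions of parts of the partition defining $\alpha$. By \eqref{eq:deg}, $D\cdot F$ equals the degree of $D(h)$ on an F-curve of $\Mo{9}$, and it is nonnegative.

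There are finitely many F-curves, so $D+cN$ is F-nef for $c\gg 0$. By assumption it is nef, and then so is $D(h)=\alpha^*(D+cN)$.
\end{proof}

\end{document}
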